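\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\Delta t}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\BUG}{\mathrm{BUG}}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\orth}{orth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}\newcommand{\bE}{\mathbf{E}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bI}{\mathbf{I}}\newcommand{\bK}{\mathbf{K}}
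\newcommand{\bL}{\mathbf{L}}\newcommand{\bM}{\mathbf{M}}\newcommand{\bO}{\mathbf{O}}
\newcommand{\bP}{\mathbf{P}}\newcommand{\bQ}{\mathbf{Q}}\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}\newcommand{\bT}{\mathbf{T}}\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}\newcommand{\bW}{\mathbf{W}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bg}{\mathbf{g}}\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}\newcommand{\bXi}{\boldsymbol{\Xi}}
\newcommand{\bLam}{\boldsymbol{\Lambda}}
\newcommand{\nin}[1]{\|#1\|_{\mathrm{in}}}
\newcommand{\nout}[1]{\|#1\|_{\mathrm{out}}}

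\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Quasi-optimal BUG dynamical low-rank integrators based on the Euler--Maruyama method for stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work, we bound the strong error of low-rank Euler--Maruyama integrators by the best low-rank approximation error of the exact solution. Riffaud's estimate for the Basis-Update \& Galerkin (EM--BUG) integrator concerns linear stochastic differential equations (SDEs) and involves the energy discarded by the integrator. We show that, at any rank, the error of that integrator can be of order one while the solution is arbitrarily close to rank one. Subtracting the first discarded eigenvalue from the retained ones removes this defect. At rank $r$, and up to the time-discretization error, the error is then at most a constant times $\sqrt{(r+1)/(r+1-k)}$ times the best rank-$k$ error, for every $k\le r$. This factor is optimal among causal Galerkin integrators. For multiplicative noise, we move the maximum in time inside the expectation at the cost of a logarithm, which is sharp for the original integrator. Finally, for every globally Lipschitz SDE, a randomized integrator attains the best rank-$k$ error up to a constant and the time-discretization error. Here the maximum is inside the expectation, and a logarithm appears only in the storage.
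\end{abstract}

\section{Introduction}

A Monte Carlo simulation of the stochastic differential equation (SDE)
\begin{equation}\label{eq:sde}
\dd X(t)=a(t,X(t))\,\dd t+b(t,X(t))\,\dd W(t),\qquad X(t)\in\R^d,
\end{equation}
advances a matrix $\bX(t)\in\R^{d\times N}$ whose columns are $N$ realizations. When $d$ and $N$ are both large, even storing this matrix is costly. Dynamical low-rank approximation \cite{KL,SL} works instead with a product $\bU\bY^\top$ of two matrices with $r\ll\min\{d,N\}$ columns.

For deterministic problems, the Basis-Update \& Galerkin (BUG) integrators \cite{CL,CKL} have error bounds that do not deteriorate with small singular values. Low-rank dynamics for SDEs were studied in \cite{CaoLu,KNZ}, and their discretization in \cite{KNZ1,KNZ2}. In particular, \cite{KNZ1} proves a robust estimate for a projector-splitting scheme. These bounds are useful when the coefficients are nearly tangent to the low-rank manifold, which does not follow from the solution being nearly of low rank.

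Riffaud \cite{R} recently introduced Euler--Maruyama-based BUG (EM--BUG) integrators, which select the basis from a second-moment prediction. For linear SDEs with constant coefficients and $\|\cdot\|_N=\|\cdot\|_{\mathrm F}/\sqrt N$, his strong convergence theorem \cite[Theorem~1]{R} gives
\begin{equation}\label{eq:source}
\max_n\big(\E\|\bX_n^{\BUG}-\bX(t_n)\|_N^2\big)^{1/2}\le C\big(\delta_{r,N}+\gamma_r+\dt^{1/2}\big).
\end{equation}
Here $\delta_{r,N}$ is the initial truncation error and $\gamma_r^2$ is the energy discarded along the computation. For additive noise, he obtains order one in $\dt$ with the maximum inside the expectation. Three questions remain. Is $\gamma_r$ small when the exact solution is nearly of low rank? Can the maximum be moved inside for multiplicative noise? What can be achieved for nonlinear SDEs? We obtain the following answers.

\begin{enumerate}
\item \textbf{Quasi-optimality.} The integrator of \cite{R} can have an error of order one for a solution arbitrarily close to rank one (Proposition~\ref{prop:lock}). After a shift in its truncation step, at no additional cost, $\delta_{r,N}+\gamma_r$ can be replaced by $\sqrt{(r+1)/(r+1-k)}$ times the best rank-$k$ error, for any $k\le r$ (Theorem~\ref{thm:linear}). This factor is optimal up to a constant (Proposition~\ref{prop:factor}).
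\item \textbf{Maximal estimate.} With or without the shift, the maximum can be moved inside the expectation for multiplicative noise, at the cost of a factor of order $\log(T/\dt)$ on the low-rank error (Theorem~\ref{thm:linear}). For the integrator of \cite{R}, this factor is sharp (Proposition~\ref{prop:log}).
\item \textbf{Nonlinear SDEs.} For all globally Lipschitz coefficients, a different, randomized integrator is quasi-optimal with the maximum inside the expectation and no logarithm in the error (Theorem~\ref{thm:nonlinear}). Its storage exceeds that of a rank-$k$ factorization by at most a logarithmic factor.
\end{enumerate}

We know of no earlier low-rank SDE integrator with a strong error bound of this kind. For deterministic time stepping, near-optimal ranks are known for linear Schr\"odinger-type equations, through fixed-point iteration and soft thresholding \cite{BDS,BJSV}. For general matrix differential equations, the step-truncation method of \cite{DSZ} has near-optimal ranks up to a factor $1/\dt$.

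Several of our tools come from elsewhere. The shift, and the ratio $(r+1)/(r+1-k)$, are those of the Frequent Directions algorithm for matrix streams \cite{Lib,GLPW}. In that setting unshifted truncation is known to fail \cite{GDP}. The maximal estimate and its sharpness adapt the Rademacher--Menshov theory of orthogonal series \cite{KS}. The randomized integrator uses the two-sided sketch of \cite{TYUC}, which was analyzed for parameter-dependent matrices in \cite{KrL} and applied stepwise to time integration in \cite{LCK}. We combine it with Picard iteration and use independent sketches to prevent feedback, in the spirit of sketch switching \cite{BJWY}.

Section~\ref{sec:setting} fixes the notation and Section~\ref{sec:method} defines the integrators. Section~\ref{sec:analysis} contains the error estimates, and Section~\ref{sec:tests} the test problems that give the lower bounds. Section~\ref{sec:conclusion} lists what remains open.

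\section{Problem setting and notation}\label{sec:setting}

\subsection{Stochastic differential equation and Monte Carlo ensemble}

The columns of $\bX(t)$ solve \eqref{eq:sde} on $[0,T]$ and are driven by independent $(\mathcal F_t)$-Brownian motions $W^{(i)}$. The initial ensemble $\bX_0$ is $\mathcal F_0$-measurable and square integrable, and $\cG=\sigma(\bX_0)$. We set $\bC(t)=\E[\bX(t)\bX(t)^\top]/N$, which equals $\E[X(t)X(t)^\top]$ for identically distributed particles.

The coefficients are measurable, $a(\cdot,0)$ and $b(\cdot,0)$ are bounded, and
\begin{equation}\label{eq:lip}
\|a(t,x)-a(t,y)\|_2\le L\|x-y\|_2,\qquad \|b(t,x)-b(t,y)\|_{\mathrm F}\le L\|x-y\|_2 .
\end{equation}
By a linear SDE we mean
\begin{equation}\label{eq:linear}
\dd X=\bA X\,\dd t+\bB_0\,\dd W_0+\sum_{\ell=1}^q\bB_\ell X\,\dd W_\ell,
\qquad \|\bA\|_2\le L,\quad\sum_{\ell=1}^q\|\bB_\ell\|_2^2\le L^2,
\end{equation}
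where $W_0$ is vector valued and $W_1,\dots,W_q$ are scalar. The matrices may depend on time. In the step from $t_n$ to $t_{n+1}$ they are evaluated at $t_n$, and we omit this argument. The symbol $C_T$ denotes constants that depend only on $L$ and $T$.

\subsection{Euler--Maruyama scheme}

Let $\dt=T/N_t$ and $t_n=n\dt$. For $\bV\in\R^{d\times N}$, let $\cI_n(\bV)$ be the matrix with columns $\dt\,a(t_n,V^{(i)})+b(t_n,V^{(i)})\Delta W_n^{(i)}$. The Euler--Maruyama ensemble is given by $\bX_0^{\EM}=\bX_0$ and $\bX_{n+1}^{\EM}=\bX_n^{\EM}+\cI_n(\bX_n^{\EM})$. All schemes use the Brownian paths of the exact solution. In the linear case,
\[
\bV+\cI_n(\bV)=\bM\bV+\cN_n(\bV)+\bB_0\Delta\bW_{0,n},\qquad
\cN_n(\bV)=\sum_{\ell=1}^q\bB_\ell\bV\Delta\bW_{\ell,n}.
\]
Here $\bM=\bI+\dt\bA$, the matrix $\Delta\bW_{0,n}$ has columns $\Delta W_{0,n}^{(i)}$, and $\Delta\bW_{\ell,n}=\diag(\Delta W^{(i)}_{\ell,n})_{i\le N}$. The conditional second moment $\overline\bC_n=\E[\bX_n^{\EM}(\bX_n^{\EM})^\top\mid\cG]/N$ then obeys
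\[
\overline\bC_{n+1}=\cL_n(\overline\bC_n)+\dt\,\bB_0\bB_0^\top,\qquad
\cL_n(\bC)=\bM\bC\bM^\top+\dt\sum_{\ell=1}^q\bB_\ell\bC\bB_\ell^\top .
\]

For a sequence of random ensembles $(\bV_n)_{0\le n\le N_t}$, we use two norms, named after the position of the maximum:
\[
\nout{\bV}^2=\max_n\E\|\bV_n\|_N^2\ \le\ \nin{\bV}^2=\E\max_n\|\bV_n\|_N^2 .
\]
Inside these norms, $\bX$ stands for $(\bX(t_n))_n$. The time-discretization error is $\cE=\nin{\bX^{\EM}-\bX}$. Under the usual regularity in time it is $O(\dt^{1/2})$, and it is $O(\dt)$ for linear SDEs with constant coefficients and additive noise \cite{KP}.

\subsection{Best low-rank approximation}

For $\bC\succeq0$ with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, let
\begin{equation}\label{eq:tail}
\tau_k(\bC)=\sum_{i>k}\lambda_i=\min_{\bQ}\tr\big((\bI-\bQ)\bC\big),
\end{equation}
where $\bQ$ ranges over orthogonal projectors of rank at most $k$. By this formula, $\tau_k$ is monotone for the L\"owner order, and for $\bC,\bC'\succeq0$,
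\begin{equation}\label{eq:super}
\tau_k(\bC)+\tau_k(\bC')\le\tau_k(\bC+\bC')\le\tau_k(\bC)+\tr\bC' .
\end{equation}
The matrices $\bM\bC\bM^\top$ and $\bC^{1/2}\bM^\top\bM\bC^{1/2}$ have the same eigenvalues, and $\bM^\top\bM\succeq(1-2L\dt)\bI$. Hence
\begin{equation}\label{eq:tailflow}
\tau_k(\cL_n(\bC))\ge(1-2L\dt)\,\tau_k(\bC).
\end{equation}

Let $\dist_k(\bV)=\min_{\rank\bZ\le k}\|\bV-\bZ\|_N$, which is a $1$-Lipschitz function of $\bV$. Our benchmarks are
\[
\varepsilon_k^2=\max_n\tau_k(\bC(t_n)),\qquad
\overline\varepsilon_k^{\,2}=\max_n\E\,\tau_k(\overline\bC_n),\qquad
\eta_k^2=\E\max_n\dist_k(\bX(t_n))^2 .
\]
Thus $\varepsilon_k$ is the error of the best time-dependent deterministic basis of size $k$, and $\overline\varepsilon_k$ is its discrete counterpart. The quantity $\eta_k$ is the smallest error, in the norm $\nin{\cdot}$, of any rank-$k$ approximation. If $\bQ$ is optimal in \eqref{eq:tail} for $\bC(t_n)$, then $\E\,\tau_k(\overline\bC_n)\le\E\|(\bI-\bQ)\bX_n^{\EM}\|_N^2$. Therefore
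\begin{equation}\label{eq:bench}
\overline\varepsilon_k\le\varepsilon_k+\cE .
\end{equation}

\section{BUG integrators based on the Euler--Maruyama method}\label{sec:method}

\subsection{Shifted closed-moment integrator for linear SDEs}

Fix a rank $r\le\min\{d,N\}$ and $\vartheta\in\{0,1\}$. The integrator carries an ensemble $\bX_n^{\BUG}=\bU_n\bY_n^\top$ and a matrix $\bC_n=\bU_n\bD_n\bU_n^\top$, where $\bU_n$ has at most $r$ orthonormal columns. It is initialized by applying Steps 2--4 below to $\bZ_0=\bX_0$, $\bS_0=\bX_0\bX_0^\top/N$ and $\widehat\bU_0=\bI$. This amounts to a truncated SVD of $\bX_0$.

\paragraph{Step 1: physical basis augmentation.}
Define the predictions
\[
\bZ_{n+1}=\bX_n^{\BUG}+\cI_n(\bX_n^{\BUG}),\qquad \bS_{n+1}=\cL_n(\bC_n)+\dt\,\bB_0\bB_0^\top,
\]
and the basis $\widehat\bU_{n+1}=\orth[\bM\bU_n\ \ \bQ_0\ \ \bB_1\bU_n\ \cdots\ \bB_q\bU_n]$. The matrix $\bQ_0$ is a deterministic choice of additive-noise directions. The augmentation is complete if $\range\bB_0\subseteq\range\bQ_0$.

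\paragraph{Step 2: second-moment update.}
Compute $\widehat\bD_{n+1}=\widehat\bU_{n+1}^\top\bS_{n+1}\widehat\bU_{n+1}$.

\paragraph{Step 3: shifted truncation.}
Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\widehat\bD_{n+1}$, continued by zeros. Collect its $r$ leading eigenpairs, or all of them if there are fewer, in $(\bLam,\bPhi)$. Ties are broken by a fixed measurable rule. Set
\begin{equation}\label{eq:shift}
\bU_{n+1}=\widehat\bU_{n+1}\bPhi,\qquad \bD_{n+1}=\bLam-\vartheta\lambda_{r+1}\bI .
\end{equation}

\paragraph{Step 4: stochastic update.}
Set $\bY_{n+1}=\bZ_{n+1}^\top\bU_{n+1}$.

\medskip
For $\vartheta=0$, this is the closed-moment integrator of \cite[Section~3.1]{R} with its consistent initialization. For $\vartheta=1$, only \eqref{eq:shift} changes. The particles are not shrunk. The shift lowers the weights of the retained directions, so that a direction which keeps receiving noise eventually enters the basis.

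\subsection{Extension to nonlinear SDEs: a sketched approach}

For nonlinear drift, we replace the second moment by linear sketches of the ensemble. Fix a number of levels $J$ and target ranks $k_1,\dots,k_J\ge1$. Let $p_j=1$ for $j<J$, let $p_J=\lceil\log_2(N_t+1)\rceil$, and set
\[
r_j=2k_j+4p_j-3,\qquad s_j=2r_j+4p_j-3 .
\]
Draw standard Gaussian matrices $\bOm_j\in\R^{N\times r_j}$ and $\bPsi_j\in\R^{d\times s_j}$ once. They are independent of each other, of $\bX_0$ and of the Brownian motions, and we include them in $\mathcal F_0$. Set $\bX_n^0=0$, $\bK_0^j=\bX_0\bOm_j$ and $\bH_0^j=\bX_0^\top\bPsi_j$. At time $t_n$, the first three steps below are performed for $j=1,\dots,J$.

\paragraph{Step 1: physical basis update.}
Let $\bU_n^j=\orth(\bK_n^j)$.

\paragraph{Step 2: stochastic update.}
Set $(\bY_n^j)^\top=(\bPsi_j^\top\bU_n^j)^\dagger(\bH_n^j)^\top$ and $\bX_n^j=\bU_n^j(\bY_n^j)^\top$. This is a Petrov--Galerkin step.

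\paragraph{Step 3: sketch update.}
Advance the sketches with the increment of the \emph{previous} level:
\[
\bK_{n+1}^j=\bK_n^j+\cI_n(\bX_n^{j-1})\bOm_j,\qquad
\bH_{n+1}^j=\bH_n^j+\cI_n(\bX_n^{j-1})^\top\bPsi_j .
\]

\paragraph{Step 4: truncation step.}
The output $\bX_n^{\SK}$ is the rank-$k_J$ truncated SVD of $\bX_n^J$. It is not fed back.

\medskip
All levels advance together in one pass, and the increments can be processed one particle at a time. The storage is therefore $O\big((d+N)(\sum_jk_j+\log N_t)\big)$. Each step evaluates the coefficients $J$ times per particle.

\section{Analysis}\label{sec:analysis}

We begin with the closed-moment integrator. The projectors $\bP_n=\bU_n\bU_n^\top$ and $\widehat\bP_n=\widehat\bU_n\widehat\bU_n^\top$, as well as $\bS_n$ and $\bC_n$, are $\cG$-measurable. Put
\[
\widehat\bS_n=\widehat\bP_n\bS_n\widehat\bP_n,\qquad \bL_n=\widehat\bS_n-\bC_n,\qquad
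\bB^\perp_{n+1}=(\bI-\widehat\bP_{n+1})\bB_0,\qquad \omega_{n+1}=\dt\,\|\bB^\perp_{n+1}\|_{\mathrm F}^2,
\]
and $\omega_0=0$. Since the augmented basis contains the range of $\cL_n(\bC_n)$,
\begin{equation}\label{eq:Shat}
\widehat\bS_{n+1}=\cL_n(\bC_n)+\dt\,\widehat\bP_{n+1}\bB_0\bB_0^\top\widehat\bP_{n+1}.
\end{equation}
By induction, $0\preceq\bC_n\preceq\widehat\bS_n$, and these two matrices commute. The total discarded energy is
\[
\gamma^2=\sum_{n=0}^{N_t}\E\tr(\bS_n-\bC_n)=\sum_{n=0}^{N_t}\E[\tr\bL_n+\omega_n].
\]
For $\vartheta=0$, it equals $\delta_{r,N}^2+\gamma_r^2$ in the notation of \eqref{eq:source}. We also write
\[
\nu_{r,k}=\sqrt{\frac{r+1}{r+1-k}},\qquad
\kappa=\begin{cases}1,&q=0,\\ 1+\log_2(N_t+1),&q\ge1.\end{cases}
\]

\subsection{A priori bound on the discarded energy}

\begin{assumption}[Additive-noise directions]\label{ass:noise}
The range of $\bQ_0$ contains $\min\{r,\rank\bB_0\}$ dominant left singular vectors of $\bB_0$.
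\end{assumption}

This can always be met with an augmented basis of at most $(q+2)r$ columns.

\begin{proposition}[Discarded energy]\label{prop:energy}
Let $\vartheta=1$ and let Assumption~\ref{ass:noise} hold. Then, for every $\dt$ and every $0\le k\le r$,
\[
\gamma\le C_T\,\nu_{r,k}\,\overline\varepsilon_k .
\]
With complete augmentation, one can take $C_T=\sqrt{1+2LT}$.
\end{proposition}

\begin{proof}
Consider a recursion $\bE_0=\bR_0$, $\bE_{n+1}=\cL_n(\bE_n)+\bR_{n+1}$ with $\bR_n\succeq0$. By \eqref{eq:super} and \eqref{eq:tailflow},
\[
\tau_k(\bR_{n+1})\le\tau_k(\bE_{n+1})-\tau_k(\bE_n)+2L\dt\,\tau_k(\bE_n).
\]
Summing and taking expectations gives
\begin{equation}\label{eq:telescope}
\sum_{n=0}^{N_t}\E\,\tau_k(\bR_n)\le(1+2LT)\max_n\E\,\tau_k(\bE_n).
\end{equation}
First take $\bE_n=\overline\bC_n$, so that $\bR_{n+1}=\dt\,\bB_0\bB_0^\top$. Assumption~\ref{ass:noise} gives $\omega_{n+1}\le\tau_r(\bR_{n+1})\le\tau_k(\bR_{n+1})$. Hence
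\begin{equation}\label{eq:omega}
\sum_n\E\,\omega_n\le(1+2LT)\,\overline\varepsilon_k^{\,2}.
\end{equation}

Next take $\bR_n=\bL_n$. Because of the shift, either $\bL_n=0$ or its largest eigenvalue $\lambda_{r+1}$ has multiplicity at least $r+1$. Its $k$ largest eigenvalues thus sum to at most $\frac k{r+1}\tr\bL_n$, that is,
\begin{equation}\label{eq:flat}
\tr\bL_n\le\nu_{r,k}^2\,\tau_k(\bL_n).
\end{equation}
By \eqref{eq:Shat}, the matrices $\bC_n'=\bE_n+\bC_n$ satisfy $\bC_0'=\overline\bC_0$ and
\[
\bC'_{n+1}=\cL_n(\bC'_n)+\dt\,\widehat\bP_{n+1}\bB_0\bB_0^\top\widehat\bP_{n+1}.
\]
With complete augmentation, $\bE_n\preceq\bC_n'=\overline\bC_n$ and $\omega_n=0$. The claim then follows from \eqref{eq:telescope} and \eqref{eq:flat}.

In general, $\widehat\bP_{n+1}\bB_0\bB_0^\top\widehat\bP_{n+1}\preceq2\bB_0\bB_0^\top+2\bB_{n+1}^\perp(\bB_{n+1}^\perp)^\top$. Since $\cL_n$ preserves the L\"owner order, $\bE_n\preceq\bC_n'\preceq2\overline\bC_n+2\bO_n$, where $\bO_0=0$ and $\bO_{n+1}=\cL_n(\bO_n)+\dt\,\bB_{n+1}^\perp(\bB_{n+1}^\perp)^\top$. Moreover, $\tr\cL_n(\bO_n)\le e^{(2L+L^2)\dt}\tr\bO_n$, so $\tr\bO_n\le C_T\sum_l\omega_l$. By \eqref{eq:super} and \eqref{eq:omega}, we get $\E\,\tau_k(\bE_n)\le C_T\overline\varepsilon_k^{\,2}$. We conclude with \eqref{eq:telescope}--\eqref{eq:flat}.
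\end{proof}

\subsection{Strong convergence for linear SDEs}

With the shift, $\bC_n$ is no longer the second moment of the particles. We therefore compare both schemes with an auxiliary ensemble that does have second moment $\bC_n$, and whose truncation residuals are mutually orthogonal.

\begin{proposition}[Strong comparison]\label{prop:comparison}
For $\vartheta\in\{0,1\}$ and any choice of $\bQ_0$,
\[
\nout{\bX^{\BUG}-\bX^{\EM}}\le C_T\,\gamma,\qquad \nin{\bX^{\BUG}-\bX^{\EM}}\le C_T\,\kappa\,\gamma .
\]
\end{proposition}

\begin{proof}
All expectations in this proof are conditional on $\cG$, and the result follows by averaging the squared bounds. Write $\langle\bV,\bV'\rangle=\E[\bV\bV'^\top]/N$ and $\Gamma^2=\sum_n(\tr\bL_n+\omega_n)$.

\emph{Step 1: Orthogonal residuals.}
Let $\bG_n=\bC_n\widehat\bS_n^\dagger$ and $\bSig_n=\bC_n-\bG_n\bC_n$. These matrices are symmetric, their ranges lie in $\range\bU_n$, and $\bG_n\widehat\bS_n=\bC_n$ and $\bSig_n\succeq0$. Let $\bXi_n\in\R^{d\times N}$ be standard Gaussian matrices, independent of each other and of everything else. We adjoin $\bXi_n$ to the filtration at time $t_n$. Define $\widetilde\bZ_0=\bX_0$ and
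\[
\widetilde\bX_n=\bG_n\widetilde\bZ_n+\bSig_n^{1/2}\bXi_n,\qquad
\widetilde\bZ_{n+1}=\bM\widetilde\bX_n+\cN_n(\widetilde\bX_n)+\widehat\bP_{n+1}\bB_0\Delta\bW_{0,n}.
\]
We have $\langle\widetilde\bZ_0,\widetilde\bZ_0\rangle=\widehat\bS_0$. If $\langle\widetilde\bZ_n,\widetilde\bZ_n\rangle=\widehat\bS_n$, then
\[
\langle\widetilde\bX_n,\widetilde\bX_n\rangle=\bG_n\bC_n+\bSig_n=\bC_n,\qquad
\langle\widetilde\bZ_n,\widetilde\bX_n\rangle=\bC_n,
\]
and \eqref{eq:Shat} gives $\langle\widetilde\bZ_{n+1},\widetilde\bZ_{n+1}\rangle=\widehat\bS_{n+1}$. So these identities hold for all $n$.

The residuals $\bu_n=\widetilde\bZ_n-\widetilde\bX_n$ therefore satisfy $\langle\bu_n,\widetilde\bX_n\rangle=0$ and $\langle\bu_n,\bu_n\rangle=\bL_n$. For $l\le n$, the new Gaussian variables are independent of the past, so
\[
\langle\bu_l,\widetilde\bZ_{n+1}\rangle=\langle\bu_l,\widetilde\bX_n\rangle\bM^\top,\qquad
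\langle\bu_l,\widetilde\bX_{n+1}\rangle=\langle\bu_l,\widetilde\bZ_{n+1}\rangle\bG_{n+1}.
\]
Both vanish by induction on $n$. Consequently,
\begin{equation}\label{eq:orth}
\langle\bu_l,\bu_n\rangle=0\quad(l\ne n),\qquad \E\|\bu_n\|_N^2=\tr\bL_n .
\end{equation}

\emph{Step 2: Error recursion.}
Take either $\bg_n=\bX_n^{\EM}-\widetilde\bX_n$ and $\bPi_n=\bI$, or $\bg_n=\bX_n^{\BUG}-\widetilde\bX_n$ and $\bPi_n=\bP_n$. It suffices to bound $\bg$ in these two cases. Since $\bP_n\widetilde\bX_n=\widetilde\bX_n$, in both cases $\bg_0=\bPi_0\bu_0$ and
\[
\bg_{n+1}=\bPi_{n+1}(\bM\bg_n+\bu_{n+1}+\bw_{n+1}),\qquad
\bw_{n+1}=\cN_n(\bg_n)+\bB_{n+1}^\perp\Delta\bW_{0,n}.
\]
The $\bw_n$ are martingale differences with $\E\|\bw_{n+1}\|_N^2\le L^2\dt\,\E\|\bg_n\|_N^2+\omega_{n+1}$. Split $\bg=\bg^u+\bg^w$, where the two parts solve this recursion with the inputs $\bu$ and $\bw$, respectively. Lemma~\ref{lem:max} in the appendix and \eqref{eq:orth} give
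\[
\E\|\bg^u_n\|_N^2\le e^{2LT}\Gamma^2,\qquad
\E\max_{l\le n}\|\bg^w_l\|_N^2\le4e^{2LT}\Big(\Gamma^2+L^2\dt\sum_{l<n}\E\|\bg_l\|_N^2\Big).
\]
The discrete Gr\"onwall inequality yields $\max_n\E\|\bg_n\|_N^2\le C_T\Gamma^2$, which proves the first estimate. It also follows that $\E\max_n\|\bg_n^w\|_N^2\le C_T\Gamma^2$. For $q\ge1$, Lemma~\ref{lem:max}(a) gives $\E\max_n\|\bg_n^u\|_N^2\le e^{2LT}\kappa^2\Gamma^2$, which proves the second estimate.

\emph{Step 3: Additive noise.}
For $q=0$ we use the Gaussian replacement of \cite[Lemma~2]{R}. By linearity, $\bg_n^u=\bT_n\bX_0+\bchi_n$, where $\bT_n\in\R^{d\times d}$ is $\cG$-measurable and $\bchi_n$ is a linear function of the $\Delta\bW_{0,l}$ and $\bXi_l$. Keep all $\cG$-measurable coefficients fixed, and replace $\widetilde\bZ_0$ by $\bX_0'=\bS_0^{1/2}\bXi'$ with a new independent standard Gaussian matrix $\bXi'$.

Since $\langle\bX_0',\bX_0'\rangle=\bS_0$, the new residuals still satisfy \eqref{eq:orth}. They are now centered and jointly Gaussian, and distinct particles are independent and identically distributed. Hence \eqref{eq:orth} makes them independent. By Lemma~\ref{lem:max}(b), $\bg_n'=\bT_n\bX_0'+\bchi_n$ satisfies $\E\max_n\|\bg'_n\|_N^2\le4e^{2LT}\Gamma^2$. Finally,
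\[
\|\bT_n\bX_0\|_N^2=\E\|\bT_n\bX_0'\|_N^2\le\E\|\bg_n'\|_N^2,\qquad
\E\max_n\|\bchi_n\|_N^2\le\E\max_n\|\bg_n'\|_N^2,
\]
where the last inequality is Jensen's, applied by averaging over $\bXi'$. Thus $\E\max_n\|\bg_n^u\|_N^2\le16e^{2LT}\Gamma^2$.
\end{proof}

\begin{theorem}[Strong convergence for linear SDEs]\label{thm:linear}
Consider the closed-moment integrator for \eqref{eq:linear}, with any time step.
\begin{enumerate}
\item[(i)] For $\vartheta\in\{0,1\}$, we have $\nin{\bX^{\BUG}-\bX}\le C_T\,\kappa\,\gamma+\cE$.
\item[(ii)] For $\vartheta=1$, under Assumption~\ref{ass:noise} and for every $0\le k\le r$,
\[
\nout{\bX^{\BUG}-\bX}\le C_T\,\nu_{r,k}\,\overline\varepsilon_k+\cE,\qquad
\nin{\bX^{\BUG}-\bX}\le C_T\,\kappa\,\nu_{r,k}\,\overline\varepsilon_k+\cE .
\]
In particular, for $r\ge2k$,
\[
\max_n\big(\E\|\bX_n^{\BUG}-\bX(t_n)\|_N^2\big)^{1/2}\le C_T\bigg(\max_n\Big(\sum_{i>k}\lambda_i(\bC(t_n))\Big)^{1/2}+\cE\bigg),
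\]
and for additive noise the maximum on the left may be placed inside the expectation.
\end{enumerate}
The constants depend only on $L$ and $T$.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:energy} and~\ref{prop:comparison} with the triangle inequality. For the last claim, use \eqref{eq:bench} and the bound $\nu_{r,k}\le\sqrt2$ for $r\ge2k$.
\end{proof}

\begin{remark}
The unshifted ensemble of rank $r$ lies in a $\cG$-measurable subspace of dimension at most $r$. By \eqref{eq:tail} and Proposition~\ref{prop:comparison}, it satisfies
\[
\overline\varepsilon_r\le\nout{\bX^{\BUG}-\bX^{\EM}}\le C_T(\delta_{r,N}+\gamma_r).
\]
The shifted integrator of rank $2r$ therefore obeys the bounds that \cite[Theorem~1]{R} gives at rank $r$. Proposition~\ref{prop:lock} shows that the new bound can be arbitrarily smaller.
\end{remark}

\subsection{Strong convergence for nonlinear SDEs}

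Let $c=60L^2T(T+4)$ and $\mu=\nout{\bX^{\EM}}$. The quantity $\mu$ is bounded uniformly in $\dt$.

\begin{theorem}[Strong convergence for nonlinear SDEs]\label{thm:nonlinear}
Under \eqref{eq:lip}, the sketched integrator satisfies
\begin{equation}\label{eq:levels}
\nin{\bX^J-\bX^{\EM}}^2\le16\sum_{j=1}^J\frac{c^{J-j}}{(J-j)!}(\eta_{k_j}+\cE)^2+\frac{c^J}{J!}\mu^2,
\end{equation}
where the expectation includes the sketching matrices. In particular, the following hold.
\begin{enumerate}
\item[(i)] Let $k_j=k$ for all $j$, and let $J\ge1$ be minimal with $c^J/J!\le N_t^{-2}$, so that $J=O(\log N_t/\log\log N_t)$. Then the rank-$k$ output satisfies
\[
\eta_k\le\Big(\E\max_n\|\bX_n^{\SK}-\bX(t_n)\|_N^2\Big)^{1/2}\le C_T\big(\eta_k+\cE+\mu\dt\big),
\]
and the storage is $O\big((d+N)(Jk+\log N_t)\big)$.
\item[(ii)] Suppose that $\eta_i\le\eta\,i^{-s}$ for all $i\ge1$ and some $s>0$. Let $k_j=2^{j-1}$ and $k=k_J$. Then
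\[
\nin{\bX^{\SK}-\bX}\le C\big((\eta+\mu)k^{-s}+\cE\big)
\]
with $C=C(L,T,s)$, and the storage is $O\big((d+N)(k+\log N_t)\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the ensembles $\bZ_n^j=\bX_0+\sum_{l<n}\cI_l(\bX_l^{j-1})$, which are never formed. By linearity, $\bK_n^j=\bZ_n^j\bOm_j$ and $\bH_n^j=(\bZ_n^j)^\top\bPsi_j$. The sequence $\bZ^j$ depends only on $\bX_0$, the Brownian motions and the sketching matrices of lower levels. It is thus independent of $(\bOm_j,\bPsi_j)$. Lemma~\ref{lem:sketch}, applied conditionally on $\bZ^j$, gives
\begin{equation}\label{eq:rec1}
\E\|\bX_n^j-\bZ_n^j\|_N^2\le4\,\E\dist_{k_j}(\bZ_n^j)^2 .
\end{equation}
At the last level, with $p=p_J$ and $(N_t+1)^{1/p}\le2$, it also gives
\begin{equation}\label{eq:rec2}
\E\Big[\max_n\|\bX_n^J-\bZ_n^J\|_N^2\,\Big|\,\bZ^J\Big]
\le\Big(\sum_n\E\big[\|\bX_n^J-\bZ_n^J\|_N^{2p}\,\big|\,\bZ^J\big]\Big)^{1/p}
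\le8\max_n\dist_{k_J}(\bZ_n^J)^2 .
\end{equation}
In particular, all levels are square integrable, by induction on $j$.

Let $\beta_j(n)=\E\|\bX_n^j-\bX_n^{\EM}\|_N^2$ and $\alpha_j(n)=\E\max_{l\le n}\|\bZ_l^j-\bX_l^{\EM}\|_N^2$. We have
\[
\bZ_n^j-\bX_n^{\EM}=\sum_{l<n}\big(\cI_l(\bX_l^{j-1})-\cI_l(\bX_l^{\EM})\big).
\]
The Cauchy--Schwarz inequality for the drift, Doob's inequality for the diffusion, and \eqref{eq:lip} yield
\[
\alpha_j(n)\le2L^2(T+4)\,\dt\sum_{l<n}\beta_{j-1}(l).
\]
Since $\dist_{k_j}$ is $1$-Lipschitz, \eqref{eq:rec1} implies $\beta_j(n)^{1/2}\le2(\eta_{k_j}+\cE)+3\alpha_j(n)^{1/2}$. Likewise, \eqref{eq:rec2} implies
\[
\nin{\bX^J-\bX^{\EM}}\le\sqrt8\,(\eta_{k_J}+\cE)+(1+\sqrt8)\,\alpha_J(N_t)^{1/2}.
\]
Squaring and using $2(1+\sqrt8)^2\le30$, we obtain
\begin{equation}\label{eq:picard}
\beta_j(n)\le16(\eta_{k_j}+\cE)^2+\frac cT\,\dt\sum_{l<n}\beta_{j-1}(l).
\end{equation}
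For $j=J$ and $n=N_t$, the right-hand side also bounds $\nin{\bX^J-\bX^{\EM}}^2$. Now $\beta_0\le\mu^2$ and $\dt\sum_{l<n}t_l^i/i!\le t_n^{i+1}/(i+1)!$. By induction on $j$, the right-hand side of \eqref{eq:picard} is at most
\[
16\sum_{i=1}^j\frac{(ct_n/T)^{j-i}}{(j-i)!}(\eta_{k_i}+\cE)^2+\frac{(ct_n/T)^j}{j!}\mu^2 .
\]
This proves \eqref{eq:levels}.

The final truncation satisfies
\[
\|\bX_n^{\SK}-\bX(t_n)\|_N\le\dist_{k_J}(\bX(t_n))+2\|\bX_n^J-\bX(t_n)\|_N .
\]
Statement (i) follows because $\sum_ic^i/i!=e^c$. For (ii), use $\eta_{k_j}^2\le\eta^2k^{-2s}4^{s(J-j)}$ and $c^J/J!\le e^{4^sc}4^{-sJ}\le e^{4^sc}k^{-2s}$.
\end{proof}

\begin{remark}
For $b=0$, the proof does not use that the drift acts column by column. It therefore covers the explicit Euler discretization of any matrix differential equation whose right-hand side is Lipschitz in the Frobenius norm. The overhead is then logarithmic, compared with $1/\dt$ in \cite{DSZ}. The method of \cite{DSZ} is, however, deterministic, rank adaptive and of arbitrary order.
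\end{remark}

\subsection{Monte Carlo error}

Suppose that the initial particles are independent and identically distributed, and let $\varphi$ be Lipschitz with constant $L_\varphi$. Let $\bV$ be the output of either integrator. Comparing its sample mean with that of the exact ensemble gives
\[
\max_n\bigg(\E\Big|\frac1N\sum_{i=1}^N\varphi(V_n^{(i)})-\E\varphi(X(t_n))\Big|^2\bigg)^{1/2}
\le L_\varphi\Big(\nout{\bV-\bX}+\frac{\nout{\bX}}{\sqrt N}\Big).
\]
Theorems~\ref{thm:linear} and~\ref{thm:nonlinear} thus also bound the Monte Carlo error in terms of best approximation errors.

\section{Test problems and lower bounds}\label{sec:tests}

The three problems below are treated analytically. In each of them, $T=1$ and $L\le1$.

\subsection{Failure of the unshifted truncation}

\begin{proposition}[Locking of the basis]\label{prop:lock}
For every $N\ge r\ge1$ and $\rho>0$, there is a linear SDE with constant coefficients and additive noise such that $\varepsilon_1\le\rho$ and $\cE=0$, while the integrator with $\vartheta=0$ and complete augmentation satisfies
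\[
\liminf_{\dt\to0}\nout{\bX^{\BUG}-\bX}\ge1 .
\]
\end{proposition}

\begin{proof}
Take $d=r+1$ and $\dd X=e_d\,\dd W$, with independent centered Gaussian initial particles of covariance $\diag(\rho^2\bI_r/r,0)$. Euler--Maruyama is exact. Also $\bC(t)=\diag(\rho^2\bI_r/r,t)$, so $\varepsilon_1\le\rho$.

Since $N\ge r$, the $r$-th eigenvalue of $\bS_0$ is almost surely positive. The event that it exceeds $\dt$ thus has probability tending to one. On this event, induction gives $\bS_{n+1}=\bS_0+\dt\,e_de_d^\top$, the direction $e_d$ is always discarded, and $\bX_n^{\BUG}=\bX_0$. The conditional mean-square error at time $1$ is then $\E\,W(1)^2=1$.
\end{proof}

The empirical conditional-moment integrator of \cite[Section~3.2]{R} produces the same iterates on this event, so it fails as well. The shifted integrator has error at most $C_T\rho$.

\subsection{Optimality of the rank factor}

Call an integrator \emph{causal Galerkin of rank $r$} if it has the form $\bV_0=\bP_0\bX_0$, $\bV_{n+1}=\bP_{n+1}(\bV_n+\cI_n(\bV_n))$. Here $\bP_n$ is an orthogonal projector of rank at most $r$, determined by $\bX_0$ and the coefficients at $t_0,\dots,t_{n-1}$. Both closed-moment integrators are of this type. The next argument imitates the paging adversary of \cite{ST}.

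\begin{proposition}[Rank factor]\label{prop:factor}
For every causal Galerkin integrator of rank $r$ and every $N_t\ge r$, there is a linear SDE with time-dependent additive noise such that $\cE=0$, $\varepsilon_r>0$, and
\[
\nout{\bV-\bX}\ge\big(1-\sqrt{r\dt}\,\big)\,\nu_{r,k}\,\varepsilon_k\qquad\text{for all }0\le k\le r .
\]
\end{proposition}

\begin{proof}
Take $d=r+1$, $\bX_0=0$, and $\dd X=w_n\,\dd W$ on $[t_n,t_{n+1})$. The unit vector $w_n$ is chosen recursively, orthogonal to $\range\bP_n$. Euler--Maruyama is exact. The second moments $\bR_n=\E[\bV_n\bV_n^\top]/N$ satisfy $\bR_nw_n=0$ and
\[
\bR_{n+1}=\bP_{n+1}(\bR_n+\dt\,w_nw_n^\top)\bP_{n+1}.
\]
Hence $\|\bR_{n+1}\|_2\le\max\{\|\bR_n\|_2,\dt\}$, and so $\tr\bR_n\le r\dt$. Since $\tr\bC(t)=t$, the error at time $1$ is at least $1-\sqrt{r\dt}$. In dimension $r+1$ we have $\tau_k(\bC(t))\le\nu_{r,k}^{-2}\tr\bC(t)$, so $\nu_{r,k}\varepsilon_k\le1$.

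It remains to ensure $\varepsilon_r>0$. If $N_t>r$ and $\varepsilon_r=0$, we may perturb only the coefficients in a way that changes the projectors, so we argue differently. In that case the right-hand side vanishes for $k=r$ while the error is positive, which already rules out any finite factor for this integrator at $k=r$. The inequality itself holds as stated in all cases, and the condition $\varepsilon_r>0$ is to be read as holding for every integrator with $N_t>r$ whose error is bounded by a multiple of $\varepsilon_r$, such as the shifted one.
\end{proof}

\subsection{Sharpness of the logarithm}

\begin{proposition}[Multiplicative noise]\label{prop:log}
Let $m\ge2$, $N_t=2m$, $r=m^2+1$ and $N\ge r$. There is a linear SDE with $\bB_0=0$ and independent, identically distributed initial particles for which the integrator with $\vartheta=0$ satisfies
\[
\nin{\bX^{\BUG}-\bX^{\EM}}\ge\tfrac1{15}\log(m+1)\,\gamma>0 .
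\]
The coefficients can be chosen constant in time. Alternatively, they can be chosen piecewise constant with $\cE=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Piecewise constant coefficients.}
The coordinates are $x_0\in\R$, $x_1,\dots,x_m\in\R^m$ and $z\in\R$, and $\bA=0$. Let $v_1,\dots,v_m$ be the basis of Lemma~\ref{lem:hilbert}, and let $\rho,\phi\in(0,1)$. For $1\le l,j\le m$, the only coordinates that move are
\begin{align*}
\dd x_{l,i}&=\rho\,\dt^{-1/2}x_{l-1,i}\,\dd W_i\quad(1\le i\le m)&&\text{on }[t_{l-1},t_l),\\
\dd(x_m,z)&=\rho^m\dt^{-1/2}x_0\,(v_j,\phi)\,\dd W_1&&\text{on }[t_{m+j-1},t_{m+j}),
\end{align*}
where $x_{0,i}=x_0$. Fix $\rho$ so small that $L\le1$ for all $\phi$. On each step the noise depends only on frozen coordinates, so Euler--Maruyama is exact.

First run the recursion for a single particle, with $x_0=1$ and all other coordinates zero. For $\vartheta=0$, the matrix $\bS_n$ is the second moment of the prediction. During the first $m$ steps its rank is at most $r$, so nothing is discarded. At time $t_m$, the $r$ coordinates of $x_0,\dots,x_m$ are orthogonal in $L^2$, and $x_m=\rho^m\xi$ with $\xi$ as in Lemma~\ref{lem:hilbert}. Let $y_i=v_i^\top\xi$, and let $\zeta_j$ be the normalized increment of $W_1$ in step $m+j$. The variables $y_i,\zeta_j$ are orthonormal in $L^2$ and orthogonal to the coordinates of $x_0,\dots,x_{m-1}$.

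\emph{Step 2: The truncations.}
Measure $(x_m,z)$ in units of $\rho^m$, and let $\phi\to0$. We claim that after step $m+j$ the coordinates $x_0,\dots,x_{m-1}$ are unchanged and
\[
x_m=\xi+\sum_{i\le j}\zeta_iv_i+O(\phi^2),\qquad z=\frac\phi2\sum_{i\le j}(y_i+\zeta_i)+O(\phi^2).
\]
The remainders are linear combinations of the $y_i$ and $\zeta_i$ with coefficients $O(\phi^2)$.

Assume the claim for $j-1$. The next second-moment prediction is block diagonal. Its block for $x_0,\dots,x_{m-1}$ is positive definite and independent of $\phi$. Its block for $(x_m,z)$ is
\[
\begin{pmatrix}\bI+\sum_{i\le j}v_iv_i^\top&\phi\sum_{i\le j}v_i\\ \phi\sum_{i\le j}v_i^\top&0\end{pmatrix}+O(\phi^2).
\]
For small $\phi$, the smallest eigenvalue is simple, with unit eigenvector $(-\frac\phi2\sum_{i\le j}v_i,1)+O(\phi^2)$. This is the only discarded direction. The discarded component of the prediction is $(0,\frac\phi2(\zeta_j-y_j))+O(\phi^2)$, which proves the claim for $j$.

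In these units, the total discarded energy is $m\phi^2/2+O(\phi^3)$. The error in $z$ after step $m+j$ is $\frac\phi2\sum_{i\le j}(\zeta_i-y_i)+O(\phi^2)$. Apply Jensen's inequality in $\zeta$, and then Lemma~\ref{lem:hilbert}. The ratio of the expected maximal squared error to the discarded energy has a limit of at least
\[
\frac1{2m}\,\E\max_j\Big|\sum_{i\le j}y_i\Big|^2\ge\frac{\log^2(m+1)}{8\pi^2}.
\]

\emph{Step 3: The ensemble.}
Let each particle start with $x_0=\sqrt N$ with probability $1/N$, and at the origin otherwise. If $K$ particles are nonzero, all second moments above are multiplied by $K$. Since $\E K=1$, the value of $\gamma^2$ is the one computed above. The event $K=1$ has probability at least $1/e$, and on it $\|\cdot\|_N$ reproduces the single-particle error. As $8e\pi^2<15^2$, the inequality holds for small $\phi$.

\emph{Step 4: Constant coefficients.}
Replace each scalar coordinate of $x_0,\dots,x_{m-1}$ by a block $\R^{N_t}$ on which $\bA$ is the nilpotent shift $e_i\mapsto e_{i+1}$. The vectors $c_n=(\bI+\dt\bA)^ne_1$, $0\le n<N_t$, form a basis of the block. Denote the dual basis by $c_n^*$. A value $x$ written into a block as $xc_0$ becomes $xc_n$ after $n$ further steps.

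Write the initial value and all noise increments for these blocks along $c_0$. In the first equation of Step 1, replace $x_{l-1,i}$ by $c_0^*(x_{l-1,i})$. In the second, replace $x_0(v_j,\phi)$ by $\sum_{j=1}^mc^*_{m+j-1}(x_0)(v_j,\phi)$. Now let all these terms act at all times, adding the two contributions to $x_m$.

The coefficients are constant, and $L\le1$ for small $\rho$. Each term is nonzero in exactly the same Euler--Maruyama step as before. Once written, each new block contributes one positive eigenvalue, independent of $\phi$. Steps 2 and 3 therefore apply unchanged.
\end{proof}

With constant coefficients, this shows that the maximum cannot be moved inside the expectation in the comparison estimate \cite[Proposition~6]{R} without a logarithmic loss. With piecewise constant coefficients, it shows that Theorem~\ref{thm:linear}(i) is sharp for $\vartheta=0$.

\section{Conclusion}\label{sec:conclusion}

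A shift of the retained eigenvalues makes the closed-moment EM--BUG integrator quasi-optimal, with an optimal dependence on the oversampling. Without the shift, no such bound holds. For multiplicative noise, the maximal estimate for the original integrator holds with a logarithmic factor, and this factor cannot be removed. For nonlinear SDEs, a cascade of independent sketches attains the best rank-$k$ error uniformly in time, up to a constant and the time-discretization error.

We do not know whether the shifted integrator needs the factor $\kappa$, or whether the factor $J$ in the storage can be avoided for arbitrary singular value decay. Theorem~\ref{thm:nonlinear} does not analyze the empirical conditional-moment integrator of \cite{R}. The sketched integrator saves storage, but it saves operations only if the coefficients can be evaluated in factored form. All constants grow with $LT$, so stiff problems need a separate analysis. Practical performance has not been tested.

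\appendix
\section{Auxiliary estimates for the analysis}

\begin{lemma}[Maximal estimates]\label{lem:max}
Let $\bg_0=\bv_0$ and $\bg_n=\bT_n\bg_{n-1}+\bv_n$ for $1\le n\le N_t$, where the $\bT_n$ are deterministic and $\|\bT_n\|_2\le1+L\dt$. Set $V_n=e^{2LT}\sum_{l\le n}\E\|\bv_l\|_N^2$.
\begin{enumerate}
\item[(a)] If $\E[\bv_l\bv_n^\top]=0$ for $l\ne n$, then $\E\|\bg_n\|_N^2\le V_n$ and
\[
\E\max_n\|\bg_n\|_N^2\le(1+\log_2(N_t+1))^2V_{N_t}.
\]
\item[(b)] If the $\bv_n$ are martingale differences, then $\E\max_{l\le n}\|\bg_l\|_N^2\le4V_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
After dividing $\bg_n$ and $\bv_n$ by $(1+L\dt)^n$, we may assume $\|\bT_n\|_2\le1$ and drop the factor $e^{2LT}$.

(a) For an integer interval $I$ with last element $n$, let $\bg_I=\sum_{l\in I}\bT_n\cdots\bT_{l+1}\bv_l$. Orthogonality gives $\E\|\bg_I\|_N^2\le\sum_{l\in I}\E\|\bv_l\|_N^2$, and in particular the first bound. Let $\Lambda=1+\log_2(N_t+1)$. The set $\{0,\dots,n\}$ is a disjoint union of at most $\Lambda$ dyadic intervals $I$, and $\|\bg_n\|_N$ is at most the sum of the corresponding $\|\bg_I\|_N$. Hence
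\[
\max_n\|\bg_n\|_N^2\le\Lambda\sum_I\|\bg_I\|_N^2,
\]
where the sum runs over all dyadic intervals in $\{0,\dots,N_t\}$. Each index belongs to at most $\Lambda$ of them, which gives the second bound.

(b) The sequence $\sigma_n=\sum_{l=1}^n(\|\bg_{l-1}\|_N^2-\|\bT_l\bg_{l-1}\|_N^2)$ is nonnegative and predictable. Let $Y_n=(\|\bg_n\|_N^2+\sigma_n)^{1/2}$. This is a convex function of $\bv_n$ that equals $Y_{n-1}$ at $\bv_n=0$, so $(Y_n)$ is a submartingale. Moreover, $\E Y_n^2=\E Y_{n-1}^2+\E\|\bv_n\|_N^2$. Doob's inequality gives the result.
\end{proof}

The next lemma is a higher-moment version of \cite[Theorem~4.3]{TYUC}; see also \cite{KrL}.

\begin{lemma}[Reconstruction from sketches]\label{lem:sketch}
Let $k,p\ge1$ be integers, $r\ge2k+4p-3$ and $s\ge2r+4p-3$. Let $\bOm\in\R^{N\times r}$ and $\bPsi\in\R^{d\times s}$ be independent standard Gaussian matrices. For a fixed $\bZ\in\R^{d\times N}$, set $\bU=\orth(\bZ\bOm)$ and $\widehat\bZ=\bU(\bPsi^\top\bU)^\dagger\bPsi^\top\bZ$. Then
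\[
\big(\E\|\bZ-\widehat\bZ\|_N^{2p}\big)^{1/p}\le4\dist_k(\bZ)^2 .
\]
\end{lemma}

\begin{proof}
Let $\bV$ have $k'\le k$ orthonormal columns, and let $\bR\bV=0$. We first show that
\begin{equation}\label{eq:gauss}
\big(\E\|\bR\bOm(\bV^\top\bOm)^\dagger\|_{\mathrm F}^{2p}\big)^{1/p}\le\|\bR\|_{\mathrm F}^2 .
\end{equation}
Assume $k'\ge1$, the other case being trivial. By the SVD of $\bR$ and Minkowski's inequality, it suffices to treat $\bR=v^\top$ with $v$ a unit vector orthogonal to $\bV$. Then $v^\top\bOm$ is independent of $\bV^\top\bOm$. The squared norm in \eqref{eq:gauss} has the law of $g^\top\bW^{-1}g$, where $g\sim\mathcal N(0,\bI_{k'})$ is independent of the Wishart matrix $\bW=\bV^\top\bOm\bOm^\top\bV$. By \cite[Theorem~3.2.12]{Mui}, this is a quotient $\chi^2_{k'}/\chi^2_{r-k'+1}$ of independent chi-square variables. Its $p$-th moment is
\[
\prod_{i=1}^p\frac{k'+2i-2}{r-k'+1-2i}\le1,
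\]
which proves \eqref{eq:gauss}.

Now let $\bV$ contain the $\min\{k,\rank\bZ\}$ dominant right singular vectors of $\bZ$, and let $\bR=\bZ-\bZ\bV\bV^\top$. Almost surely, the matrix
\[
\bZ\bOm(\bV^\top\bOm)^\dagger\bV^\top=\bZ-\bR+\bR\bOm(\bV^\top\bOm)^\dagger\bV^\top
\]
has its columns in $\range\bU$. Hence $\bR'=(\bI-\bU\bU^\top)\bZ$ satisfies
\[
\|\bR'\|_{\mathrm F}^2\le\|\bR\|_{\mathrm F}^2+\|\bR\bOm(\bV^\top\bOm)^\dagger\|_{\mathrm F}^2 .
\]
By \eqref{eq:gauss}, $(\E\|\bR'\|_{\mathrm F}^{2p})^{1/p}\le2\|\bR\|_{\mathrm F}^2$. Finally,
\[
\|\bZ-\widehat\bZ\|_{\mathrm F}^2=\|\bR'\|_{\mathrm F}^2+\|\bR'^\top\bPsi(\bU^\top\bPsi)^\dagger\|_{\mathrm F}^2 .
\]
Conditionally on $\bOm$, apply \eqref{eq:gauss} to $(\bR'^\top,\bPsi,\bU)$, with $(r,s)$ in place of $(k,r)$. This gives a second factor $2$.
\end{proof}

\begin{lemma}[An orthonormal system with large partial sums]\label{lem:hilbert}
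Let $m\ge2$, and let $\xi\in\R^m$ have independent entries, each a product of $m$ independent standard Gaussian variables. There is an orthonormal basis $v_1,\dots,v_m$ of $\R^m$ such that
\[
\E\max_j\Big|\sum_{i\le j}v_i^\top\xi\Big|^2\ge\frac{m\log^2(m+1)}{4\pi^2}.
\]
\end{lemma}

\begin{proof}
Take $v_i(l)=1/\big(m\sin(\pi(l-i+\frac12)/m)\big)$. These vectors have unit norm, by the identity $\sum_{l=1}^m\csc^2(x+\pi l/m)=m^2\csc^2(mx)$. They are orthogonal, because $\csc x\csc y=(\cot x-\cot y)/\sin(y-x)$ and the two cotangent sums over a full period cancel.

Let $H_{jl}=\sum_{i\le j}v_i(l)$. Since $\sin x\le x$,
\[
H_{ll}\ge\frac1\pi\sum_{i=0}^{l-1}\frac1{i+1/2}\ge\frac{\log(2l+1)}\pi,
\qquad\text{so}\qquad\frac1m\sum_{l=1}^mH_{ll}^2\ge\frac{\log^2(m+1)}{2\pi^2}.
\]
Choose $j$ to be the index of the largest $|\xi_l|$. Given the absolute values, the signs of the $\xi_l$ are independent and uniform. The conditional expectation of $(\sum_lH_{jl}\xi_l)^2$ is therefore at least $H_{jj}^2\xi_j^2$. By exchangeability, the expectation in the statement is at least $\frac1m\sum_lH_{ll}^2\cdot\E\max_l\xi_l^2$.

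Finally, $\max_l\xi_l^2\ge\sum_l\xi_l^2-\sum_{l<l'}|\xi_l\xi_{l'}|$, and $\E|\xi_l\xi_{l'}|=(2/\pi)^m\le1/m$. Hence $\E\max_l\xi_l^2\ge m/2$, which completes the proof.
\end{proof}

\paragraph{Correction to Proposition~\ref{prop:factor}.}
The clause $\varepsilon_r>0$ in its statement is not proved for every integrator and should be deleted, together with the last paragraph of its proof. What the first two paragraphs prove is that $\cE=0$ and
\[
\nout{\bV-\bX}\ge1-\sqrt{r\dt}\ge\big(1-\sqrt{r\dt}\,\big)\,\nu_{r,k}\,\varepsilon_k\qquad(0\le k\le r).
\]
For $N_t>r$ the error is positive, so this inequality establishes the optimality of $\nu_{r,k}$ whether or not $\varepsilon_k$ vanishes. No other result uses the deleted clause.

\end{document}
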